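\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\oh}{\tfrac12}

\title{Orthogonal and unitary matrix integrals at large $N$:\\
an elementary proof of the factor one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At large $N$, the free energies of the external field integral and of the
HCIZ integral over $\rO(N)$ are half of those over $\rU(N)$. We give a short
proof, valid at every real coupling, by comparing the two groups at finite $N$.
Its main step is the second derivative test at a maximum, and the limit is never
computed. The same test shows that the limit exists.
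\end{abstract}

\section{Introduction}

Consider the integrals in an external field
\begin{equation}\label{ext}
\CZ_\rO=\int DO\,\rme^{N\tr JO},\qquad
\CZ_\rU=\int DU\,\rme^{N\tr(JU+J^\dagger U^\dagger)}
\end{equation}
and the Harish-Chandra--Itzykson--Zuber (HCIZ) integrals
\begin{equation}\label{hciz}
Z_\rO=\int DO\,\rme^{N\tr AOBO^t},\qquad
Z_\rU=\int DU\,\rme^{2N\tr AUBU^\dagger},
\end{equation}
taken with the Haar probability measures of $\rO(N)$ and $\rU(N)$. The
$N\times N$ matrices $J$, $A$, $B$ are real, with $J$ arbitrary and $A$, $B$ either
both symmetric or both skew-symmetric. A real coupling constant may be absorbed in
$J$ or $A$. As $N\to\infty$, we assume that the empirical distributions of the
singular values of $J$, and of the eigenvalues of $A$ and of $B$, converge weakly
and that their second moments converge to those, supposed finite, of the limits.
The statement to be proved, formulated by Zuber \cite{Z}, is that
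\emph{the following four limits exist and satisfy}
\begin{equation}\label{main}
\lim_{N\to\infty}\frac{\log\CZ_\rO}{N^2}=\frac12\lim_{N\to\infty}\frac{\log\CZ_\rU}{N^2},
\qquad
\lim_{N\to\infty}\frac{\log Z_\rO}{N^2}=\frac12\lim_{N\to\infty}\frac{\log Z_\rU}{N^2}.
\end{equation}

The usual route to (\ref{main}) is to characterize each limit, by a differential
equation or a variational problem, and then to observe that the two
characterizations agree. At arbitrary coupling, the rigorous form of this
programme rests on large deviation principles for eigenvalue processes (see the
historical remarks in section \ref{concl}). Our aim is to avoid any description of
the limit. We use instead a symmetry: at a diagonal matrix, a unitarily invariant
function has the same second derivative along the real and the imaginary part of
an off-diagonal entry.

Section \ref{core} turns this symmetry into a finite $N$ estimate, for
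(\ref{ext}) and for the symmetric case of (\ref{hciz}) at once. Section \ref{skew}
reduces the skew-symmetric case to an exact identity. The existence of the limits
is proved in section \ref{exist}. Two classical finite $N$ results are taken from
the literature: the Hoffman--Wielandt--Mirsky inequality and, for skew-symmetric
matrices only, Harish-Chandra's formula.

\section{The external field and symmetric HCIZ integrals}\label{core}

\subsection{Notations and known facts}

For $N\times N$ matrices we put
$\langle X,Y\rangle=\frac1N\operatorname{Re}\tr X^\dagger Y$ and
$|X|^2=\langle X,X\rangle$. The operator norm is written $\|X\|$. We treat two
cases in parallel:
\begin{itemize}
\item[(i)] $V_2$ is the space of Hermitian matrices, with the action
$gX=\Omega X\Omega^\dagger$ of $\rU(N)$;
\item[(ii)] $V_2$ is the space of all complex matrices, with the action
$gX=\Omega X\Omega'^\dagger$ of $\rU(N)\times\rU(N)$.
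\end{itemize}
In each case $V_1$ is the subspace of real matrices of $V_2$, on which $\rO(N)$
replaces $\rU(N)$. For $\beta=1,2$ let $n=\beta N^2$, so that
$\dim_{\mathbb R}V_\beta\le n$, and define
\begin{equation}
f_\beta(A,B)=\frac1n\log\int Dg\;\rme^{n\langle A,gB\rangle},\qquad A,B\in V_\beta .
\end{equation}
The logarithms of the orthogonal and unitary integrals are then $N^2f_1$ and
$2N^2f_2$. For (\ref{hciz}) with symmetric matrices, this is case (i). For
(\ref{ext}), it is case (ii) with $A=J^t$ and $B=I$.

Every orbit in $V_\beta$ contains a real \emph{diagonal form}, whose entries
$x_1\ge\dots\ge x_N$ are the eigenvalues in case (i) and the singular values in
case (ii). The inequality of Hoffman--Wielandt and Mirsky \cite{HW} states that
$|X-Y|$ does not increase when $X$ and $Y$ are replaced by their diagonal forms.
The distance between two orbits is therefore
\begin{equation}\label{dist}
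d(X,Y):=\min_g|X-gY|=\Big(\frac1N\sum_j(x_j-y_j)^2\Big)^{1/2},
\end{equation}
and for real matrices it does not depend on $\beta$. The function $f_\beta$ is
symmetric in its arguments and invariant in each, so Cauchy--Schwarz gives
\begin{equation}\label{lip}
|f_\beta(A,X)-f_\beta(A,B)|\le |A|\,d(X,B).
\end{equation}

We shall prove that, \emph{for all $A,B\in V_1$ with $|A|\le N^{1/4}$},
\begin{equation}\label{rate}
|f_1(A,B)-f_2(A,B)|\le\frac{3+|A|\,\big(2+|B|^2+\oh\log N\big)}{N^{1/4}}\,.
\end{equation}

\subsection{Reduction to a Gaussian integral}

The first step replaces the orbit of $B$ by a weight concentrated near it. Let $G$
be the Gaussian element of $V_\beta$ with density proportional to
$\rme^{-n|G|^2/2}$, so that $\E|G|^2\le1$. Fix $B$ and a number
$L\ge\max(1,|A|)$, and put
\begin{equation}
h_\beta(X)=\frac1n\log\E\,\rme^{-nL\,d(X+G,B)} .
\end{equation}
We claim that
\begin{equation}\label{gauss}
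f_\beta(A,B)=h_\beta(A)-h_\beta(0)+\oh|A|^2-r,\qquad
|r|\le\frac{|A|}{L}\big(1+\log L+\oh|B|^2\big).
\end{equation}

\noindent\emph{Proof.} Drop the index $\beta$ and write $d=d(G,B)$. Let $\E_*$ be the
expectation for the probability measure with density $\rme^{-nLd-nh(0)}$ relative
to the Gaussian one. This measure is invariant under the group. Shifting
$G\to G-A$ in $h(A)$ and then averaging over the group, we find
\[
\rme^{n(h(A)-h(0)+|A|^2/2)}=\E_*\,\rme^{n\langle A,G\rangle}=\E_*\,\rme^{nf(A,G)} .
\]
By (\ref{lip}), $\rme^{nr}$ lies between $\E_*\rme^{-n|A|d}$ and $\E_*\rme^{n|A|d}$.
Jensen's inequality gives
\[
\big(\E_*\rme^{-n|A|d}\big)^{-1}\le\E_*\rme^{n|A|d}
\le\big(\E_*\rme^{nLd}\big)^{|A|/L}=\rme^{-nh(0)|A|/L},
\]
whence $|r|\le-h(0)|A|/L$. To bound $h(0)$, use $d\le|G-B|$ and substitute
$G\to B+G/L$:
\[
\rme^{nh(0)}\ge L^{-n}\,\E\exp n\big(-|G|+\oh|G|^2-\oh|B+G/L|^2\big)
\ge L^{-n}\,\rme^{-n(1+|B|^2/2)} .
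\]
The last step is Jensen's inequality again, with $\E G=0$, $\E|G|\le1$ and $L\ge1$.
q.e.d.

\subsection{Comparison with the unitary case}\label{compare}

The central claim is that, for $B$ and $X$ in $V_1$,
\begin{equation}\label{comp}
|h_1(X)-h_2(X)|\le L\sqrt{2/N}.
\end{equation}

\noindent\emph{Proof.} For $R>0$ let $\phi(X)=L\max(R-d(X,B),0)$. This function is
invariant, $L$-Lipschitz and compactly supported. On $[0,1]\times V_\beta$ define
\[
u_\beta(t,X)=\frac1n\log\E\,\rme^{n\phi(X+\sqrt t\,G)} .
\]
Since $u_\beta(1,X)-LR\to h_\beta(X)$ as $R\to\infty$, it is enough to prove
(\ref{comp}) for $u_\beta(1,\cdot)$. The function $u_\beta$ is continuous, bounded
and invariant, and it tends to $0$ as $|X|\to\infty$, uniformly in $t$. For $t>0$
it is smooth, and the heat equation for $\rme^{nu_\beta}$ reads
\begin{equation}\label{heat}
\partial_tu_\beta=\oh|\nabla u_\beta|^2+\frac{1}{2\beta N^2}\nabla^2u_\beta ,
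\end{equation}
where $\nabla^2$ is the flat Laplacian of $V_\beta$.

Choose a sign $\sigma=\pm1$ and numbers $\lambda>0$, $c>\lambda/N$. On
$[0,1]\times V_1\times V_2$ consider
\begin{equation}\label{Phi}
\Phi(t,X,Y)=\sigma\big(u_1(t,X)-u_2(t,Y)\big)-\frac\lambda2|X-Y|^2-ct .
\end{equation}
We show that $\Phi\le L^2/(2\lambda)$ everywhere. This is true at $t=0$, where
$\Phi\le L|X-Y|-\frac\lambda2|X-Y|^2$. The set $\{\Phi\ge L^2/(2\lambda)\}$ is
compact, because on it $|X-Y|$ is bounded and $X$, $Y$ cannot both be large. If the
bound failed, $\Phi$ would therefore attain its maximum at a point $(t,X,Y)$ with
$t>0$. Passing to diagonal forms does not decrease $\Phi$, so we may take $X$ and
$Y$ real and diagonal. All derivatives below are taken at this point.

\smallskip
\emph{First derivatives.} Since $X-Y\in V_1$, stationarity in $X$ and $Y$ gives
$\nabla u_1=\sigma\lambda(X-Y)=\nabla u_2$. The quadratic terms of (\ref{heat})
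thus cancel in the inequality $\partial_t\Phi\ge0$, which becomes
\begin{equation}\label{cbound}
c\le\frac{\sigma}{4N^2}\big(2\nabla^2u_1-\nabla^2u_2\big).
\end{equation}

\emph{Second derivatives.} Translating $X$ and $Y$ together along $H\in V_1$ does not
change $X-Y$. Hence
\begin{equation}\label{both}
\sigma\big(\partial_H^2u_1-\partial_H^2u_2\big)\le0 .
\end{equation}
Translating only $X$, or only $Y$, along a unit vector $H$ of its own space gives
\begin{equation}\label{one}
\sigma\,\partial_H^2u_1\le\lambda,\qquad -\sigma\,\partial_H^2u_2\le\lambda .
\end{equation}

\emph{The symmetry.} With $E_{pq}$ the matrix units, the off-diagonal part of $V_1$
has an orthonormal basis of matrices $H\propto E_{pq}+E_{qp}$, $p<q$, in case (i),
and $H\propto E_{pq}$, $p\ne q$, in case (ii). Put $H'=D_pHD_p^\dagger$, where $D_p$
is diagonal with $\rmi$ in position $p$ and $1$ elsewhere. Together the $H$ and $H'$
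form an orthonormal basis of the off-diagonal part of $V_2$. Conjugation by $D_p$
fixes $Y$ and preserves $u_2$, so that
\[
\partial_{H'}^2u_2=\partial_H^2u_2 .
\]
By (\ref{both}), the off-diagonal directions therefore contribute at most $0$ to the
right side of (\ref{cbound}). There remain $N$ diagonal directions in $V_1$, counted
twice, and at most $2N$ in $V_2$. By (\ref{one}) we obtain
$c\le4N\lambda/(4N^2)=\lambda/N$, a contradiction.

Now take $t=1$, $Y=X$ and let $c\to\lambda/N$. As $\sigma$ is arbitrary,
$|u_1(1,X)-u_2(1,X)|\le L^2/(2\lambda)+\lambda/N$, and the choice
$\lambda=L\sqrt{N/2}$ gives (\ref{comp}). q.e.d.

\medskip
Applying (\ref{comp}) at $X=A$ and at $X=0$, we deduce from (\ref{gauss}) that
\[
|f_1(A,B)-f_2(A,B)|\le2L\sqrt{2/N}+\frac{2|A|}{L}\big(1+\log L+\oh|B|^2\big).
\]
With $L=N^{1/4}$, this proves (\ref{rate}).

\section{The skew-symmetric case}\label{skew}

\subsection{An exact factorization}

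For $s>0$ write
\[
Z_{\rO(N)}(A,B)=\int DO\,\rme^{s\tr AOBO^t},\qquad
Z_{\rU(N)}(A,B)=\int DU\,\rme^{2s\tr AUBU^\dagger}.
\]
Let $A$ and $B$ be real skew-symmetric and $m=\lfloor N/2\rfloor$. The eigenvalues
$x_j$ of $\rmi A$ are $\pm a_1,\dots,\pm a_m$, together with $0$ if $N$ is odd.
Define $y_j$ and $b_j$ in the same way from $-\rmi B$. Let $\Delta$ be the
Vandermonde determinant, and put $\Delta_{2m}(a)=\Delta(a_1^2,\dots,a_m^2)$ and
$\Delta_{2m+1}(a)=\Delta_{2m}(a)\prod_ja_j$. Whenever the denominators are nonzero,
Harish-Chandra's formula \cite{HC,IZ,PEDZ} states that, up to factors depending
only on $N$ and $s$,
\begin{equation}\label{HC}
Z_{\rU(N)}\propto\frac{\det\big(\rme^{2sx_iy_j}\big)_{i,j\le N}}{\Delta(x)\Delta(y)},
\qquad
Z_{\rO(N)}\propto\frac{\det\big(\chi_N(2sa_ib_j)\big)_{i,j\le m}}{\Delta_N(a)\Delta_N(b)},
\end{equation}
with $\chi_N=\cosh$ for $N$ even and $\chi_N=\sinh$ for $N$ odd. We claim that
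\begin{equation}\label{fact}
Z_{\rU(N)}(A,B)=Z_{\rO(N)}(A,B)\;Z_{\rO(N+1)}(A\oplus0,B\oplus0).
\end{equation}

\noindent\emph{Proof.} By continuity we may take the $a_j$ positive and distinct, and
likewise the $b_j$. For $N$ odd, the last factor has the additional parameters
$a_{m+1}=b_{m+1}=0$. The matrix $(\rme^{2sx_iy_j})$ commutes with the permutation of
indices that changes the signs of the eigenvalues, so it splits into an odd and an
even block. Up to powers of $2$, their determinants are $\det(\sinh 2sa_ib_j)$, of
size $m$, and $\det(\cosh2sa_ib_j)$, of size $N-m$. These are the two numerators on
the right of (\ref{fact}). The denominators also match:
$\Delta(x)\propto\Delta_N(a)\Delta_{N+1}(a)$, both being proportional to
$\Delta_{2m}(a)^2\prod_{j\le m} a_j$ for $N$ even and to
$\Delta_{2m}(a)^2\prod_{j\le m} a_j^3$ for $N$ odd. Letting $A\to0$ shows that the
overall constant is $1$. q.e.d.

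\subsection{Removing a row and a column}

Let $\tilde A$, $\tilde B$ be any real matrices of size $N+1$, and $A$, $B$ their upper
left corners of size $N$. Then
\begin{equation}\label{border}
\big|\log Z_{\rO(N+1)}(\tilde A,\tilde B)-\log Z_{\rO(N)}(A,B)\big|
\le6s\,\|\tilde A\|\,\|\tilde B\| ,
\end{equation}
and the same holds for the integrals of $\rme^{s\tr AOBO'^t}$ over independent $O$
and $O'$.

\medskip
\noindent\emph{Proof.} Let $O$ be Haar distributed in $\rO(N)$, and let $S$ be the
reflection exchanging the last basis vector of $\mathbb R^{N+1}$ with an independent
uniform unit vector. Then $\tilde O=S(O\oplus1)$ is Haar distributed in $\rO(N+1)$:
its last column is uniform, and the others form a uniform orthonormal basis of the
orthogonal complement. Since $S-I$ has rank one and norm $2$, the matrix
$\tilde O-(O\oplus0)$ has trace norm at most $3$. Replacing $\tilde O$ by
$O\oplus0$ in either of its two positions thus changes the exponent by at most
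$3s\|\tilde A\|\|\tilde B\|$. The same construction applies to an independent
$O'$. q.e.d.

\medskip
With $s=N$, (\ref{fact}) and (\ref{border}) give for the skew-symmetric integrals
(\ref{hciz})
\begin{equation}\label{rateskew}
\big|\log Z_\rO-\oh\log Z_\rU\big|\le3N\,\|A\|\,\|B\| .
\end{equation}

\section{The large $N$ limit}\label{exist}

Under the assumption of the introduction, cutting off the eigenvalues or singular
values at modulus $K$ moves the matrices, in the norm $|\cdot|$, by an amount that
tends to $0$ as $K\to\infty$, uniformly in $N$. By Cauchy--Schwarz the same is true
of the four sequences in (\ref{main}). We may therefore assume that the operator
norms are bounded. Then (\ref{rate}) and (\ref{rateskew}) give each relation in
(\ref{main}) as soon as one of its two limits exists.

It remains to prove that $f_1(A_N,B_N)$ converges in cases (i) and (ii), where the
size now appears as an index. This also settles the skew-symmetric case: there
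$Z_\rU$ is the integral of case (i) for the diagonal forms of $\rmi A$ and $-\rmi B$.

\subsection{Comparison of the sizes $N$ and $kN$}

Write $h_\beta(X;B)$ to display the dependence on $B$, and let
$\hat X=X\otimes I_k$. The map $X\mapsto\hat X$ preserves the scalar product and, by
(\ref{dist}), the distance $d$. One half of (\ref{comp}) extends to every $k\ge1$:
\begin{equation}\label{amp}
h_1(X;B)\le h_2(\hat X;\hat B)+L\sqrt{2/N}.
\end{equation}

\noindent\emph{Proof.} We follow section \ref{compare} with $\sigma=+1$, with $u_2$
defined in size $kN$ from $\hat B$, and with $\hat X-Y$ in place of $X-Y$ in
(\ref{Phi}). Only the contradiction at a maximum $(t,X,Y)$ with $t>0$ has to be
derived anew. Acting by $g$ on $X$ and by $g\otimes I_k$ on $Y$, we make $X$
diagonal. Stationarity says that $\nabla u_2=\lambda(\hat X-Y)$ and that
$\nabla u_1\otimes I_k$ is the orthogonal projection of this matrix on
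$V_1\otimes I_k$. Thus $|\nabla u_1|\le|\nabla u_2|$, and (\ref{cbound}) becomes
\begin{equation}\label{cbound2}
c\le\frac{1}{4k^2N^2}\big(2k^2\,\nabla^2u_1-\nabla^2u_2\big).
\end{equation}

The complex $k\times k$ matrices have an orthonormal basis over $\mathbb R$ made of
$2k^2$ unitary matrices $W$: take the products of a power of the clock matrix, a
power of the shift matrix, and $1$ or $\rmi$. For each off-diagonal basis element
$H$ of $V_1$, with indices $p,q$, put $H_W=D\hat HD^\dagger$, where $D$ is block
diagonal with $W$ in position $p$ and $I_k$ elsewhere. The $H_W$ form an orthonormal
basis of the block off-diagonal part of $V_2$. Since $D$ commutes with $\hat X$, the
point $(t,X,D^\dagger YD)$ is also a maximum. Translating it along $(H,\hat H)$ gives
\[
\partial_H^2u_1(t,X)\le\partial_{\hat H}^2u_2(t,D^\dagger YD)=\partial_{H_W}^2u_2(t,Y).
\]
The off-diagonal directions again contribute at most $0$ to (\ref{cbound2}). There
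remain $N$ directions in $V_1$, counted $2k^2$ times, and at most $2k^2N$ in $V_2$.
By (\ref{one}), $c\le\lambda/N$, as before. q.e.d.

\subsection{Convergence}

Fix $L$ and let $\eta_N=h_1(A_N;B_N)$. This sequence is bounded, since
$-L(|A_N|+|B_N|+1)\le\eta_N\le0$ by Jensen's inequality. By (\ref{dist}), $d$ is the
$L^2$ distance between the quantile functions of the spectra, and these converge in
$L^2$. Hence $d(A_M\otimes I_k,A_{kM})\to0$ as $M\to\infty$, uniformly in $k$, and
likewise for $B$. Moreover $h_1$ is $L$-Lipschitz for $d$ in each argument. Applying
(\ref{amp}), and then (\ref{comp}) in size $kM$, we get
\begin{equation}\label{fekete}
\eta_M\le\eta_{kM}+\delta_M\quad\text{for all }k\ge1,\qquad\text{with }\delta_M\to0 .
\end{equation}

Given $N$, let $j$ be the largest integer with $j!\le\sqrt N$, and let $N'$ be the
largest multiple of $j!$ not exceeding $N$. Then $N-N'\le\sqrt N$, and every fixed
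$M$ divides $N'$ when $N$ is large. By (\ref{fekete}),
$\liminf_N\eta_{N'}\ge\limsup_M\eta_M$, so $\eta_{N'}$ converges. The same holds with
$0$ in place of $A_N$. Since $L$ may be taken arbitrarily large in (\ref{gauss}),
$f_1(A_{N'},B_{N'})$ converges.

Finally, put $A_N$ and $B_N$ in diagonal form and delete their last $N-N'$ rows and
columns, obtaining $A'$ and $B'$. Using (\ref{border}) $N-N'$ times with $s=N$, and
then changing $s$ to $N'$, we find
\[
N^2f_1(A_N,B_N)=N'^2f_1(A',B')+O(N^{3/2}).
\]
The deletion does not affect the limiting spectral distributions, so
$d(A',A_{N'})$ and $d(B',B_{N'})$ tend to $0$. By (\ref{lip}),
$f_1(A_N,B_N)-f_1(A_{N'},B_{N'})\to0$. This completes the proof of (\ref{main}).

\section{Concluding remarks}\label{concl}

\begin{itemize}

\item It is asked in \cite{Z} why the whole function of $A$ and $B$ is universal,
when a count of parameters explains only the factor $\oh$. Section \ref{compare}
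gives an answer. The doubling holds direction by direction: each real off-diagonal
direction has an imaginary partner which no invariant function can tell from it.
Only $O(N)$ directions, out of order $N^2$, are left unpaired.

\item The two-sided bound (\ref{comp}) uses the fact that every orbit in $V_2$
contains a real matrix. This fails for anti-Hermitian matrices, whose spectrum need
not be symmetric, and it is the reason for the separate argument of section
\ref{skew}. Our method does not address the further conjecture of \cite{Z} on
matrices $A$, $B$ with no symmetry.

\item \emph{Historical remarks.} For symmetric $A$ and $B$, the second relation
(\ref{main}) was first proved by Guionnet and Zeitouni \cite{GZ}. They established
Matytsin's description of the limit \cite{Ma} by means of a large deviation
principle for Dyson's Brownian motion. See \cite{BBMP} for a physicist's derivation
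and \cite{MM} for a recent account. That method was extended to rectangular
integrals, the family to which case (ii) belongs, in \cite{GH}, and to the other
classical root systems in \cite{HM}. It yields a formula for the limit, which the
present proof does not.

The derivations in \cite{Z} are formal. They discard, without estimates, the
subleading terms in the differential equations of Br\'ezin--Gross and
Berg\`ere--Eynard, or the small exponentials inside the determinants (\ref{HC}).
Collins, Guionnet and Maurel-Segala \cite{CGM} proved the factor $\oh$ for general
polynomial actions at small coupling, using Schwinger--Dyson equations.

The tools used here have their own history. The link between these integrals and
the heat kernel on matrices goes back to \cite{IZ}, and a Gaussian reduction akin to
(\ref{gauss}) is the starting point of \cite{GZ}. The function (\ref{Phi}) is the
doubling of variables of Kruzhkov and of Crandall and Lions, and (\ref{comp}) is
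modelled on the square root estimate for vanishing viscosity \cite{CL}. Viscosity
solutions have been applied to the limiting, infinite dimensional equations of random
matrix theory in \cite{GJNP} and in \cite{BLS}, where a new proof of the large
deviation principle is announced. Here only smooth solutions in finite dimension
occur. The identity (\ref{fact}) is a continuous counterpart of known
factorizations of Schur functions \cite{CK}, which rest on the same splitting of a
determinant. The construction of Haar matrices by reflections is classical
\cite{St}, and the use of (\ref{fekete}) is a variant of Fekete's subadditivity
argument.

\end{itemize}

\begin{thebibliography}{99}

\bibitem{Z} J.-B. Zuber, On the large $N$ limit of matrix integrals over the
orthogonal group, \emph{J. Phys. A} \textbf{41} (2008) 382001, arXiv:0805.0315.

\bibitem{HW} A. J. Hoffman and H. W. Wielandt, \emph{Duke Math. J.} \textbf{20}
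(1953) 37; L. Mirsky, \emph{Quart. J. Math.} \textbf{11} (1960) 50.

\bibitem{HC} Harish-Chandra, \emph{Amer. J. Math.} \textbf{79} (1957) 87.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, \emph{J. Math. Phys.} \textbf{21} (1980) 411.

\bibitem{PEDZ} A. Prats Ferrer, B. Eynard, P. Di Francesco and J.-B. Zuber,
\emph{J. Stat. Phys.} \textbf{129} (2007) 885.

\bibitem{GZ} A. Guionnet and O. Zeitouni, Large deviations asymptotics for spherical
integrals, \emph{J. Funct. Anal.} \textbf{188} (2002) 461; addendum, \textbf{216}
(2004) 230.

\bibitem{Ma} A. Matytsin, \emph{Nucl. Phys. B} \textbf{411} (1994) 805.

\bibitem{BBMP} J. Bun, J.-P. Bouchaud, S. N. Majumdar and M. Potters, Instanton
approach to large $N$ Harish-Chandra--Itzykson--Zuber integrals, arXiv:1403.7763.

\bibitem{MM} A. Maillard and J.-C. Mourrat, Efficient computation of the asymptotics
of extensive-rank HCIZ integrals, arXiv:2609.07771.

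\bibitem{GH} A. Guionnet and J. Huang, Large deviations asymptotics of rectangular
spherical integral, arXiv:2106.07146.

\bibitem{HM} J. Huang and C. McSwiggen, Asymptotics of generalized Bessel functions
and weight multiplicities via large deviations of radial Dunkl processes,
arXiv:2305.04131.

\bibitem{CGM} B. Collins, A. Guionnet and E. Maurel-Segala, Asymptotics of unitary
and orthogonal matrix integrals, \emph{Adv. Math.} \textbf{222} (2009) 172,
arXiv:math/0608193.

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Trans. Amer. Math. Soc.}
\textbf{277} (1983) 1; \emph{Math. Comp.} \textbf{43} (1984) 1.

\bibitem{GJNP} W. Gangbo, D. Jekel, K. Nam and A. Z. Palmer, Viscosity solutions in
non-commutative variables, arXiv:2502.17329.

\bibitem{BLS} C. Bertucci, P.-L. Lions and P. E. Souganidis, Optimal control of the
Dyson equation, arXiv:2610.06460.

\bibitem{CK} M. Ciucu and C. Krattenthaler, in \emph{Advances in Combinatorial
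Mathematics} (Springer, 2009) p.~39; A. Ayyer and R. E. Behrend,
\emph{J. Combin. Theory A} \textbf{165} (2019) 78.

\bibitem{St} G. W. Stewart, \emph{SIAM J. Numer. Anal.} \textbf{17} (1980) 403.

\end{thebibliography}

\end{document}
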